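\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[marginratio=1:1,height=8.5in,width=6.5in,tmargin=1.25in]{geometry}
\allowdisplaybreaks

\newtheorem{main}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Nonpositively curved manifolds with zero simplicial volume]{Nonpositively curved manifolds of dimension at most six with zero simplicial volume}
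\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a closed nonpositively curved manifold of dimension $n\leq 6$ has zero simplicial volume, then every tangent space contains two subspaces of total dimension greater than $n$ between which all sectional curvatures vanish. It follows that, in these dimensions, Gromov's conjecture on negative Ricci curvature and simplicial volume holds for Einstein metrics, for K\"ahler metrics, and whenever the Ricci curvature is strictly $2/3$-pinched at one point. We also bound the simplicial volume from below by the integral of an explicit curvature invariant. For nonflat Einstein metrics this makes the simplicial volume uniformly comparable to the normalized volume. The proof replaces the straightening of simplices by a Schwarz lemma for an elliptic system.
\end{abstract}
\maketitle

\section{Introduction}

The simplicial volume $\|M\|$ of a closed oriented manifold is the $\ell^1$-seminorm of its real fundamental class. It is positive in negative curvature \cite{Gro82,IY82}, and it vanishes on flat manifolds. Gromov conjectured that $\|M\|>0$ whenever $M$ has nonpositive sectional curvature and negative definite Ricci curvature (see \cite{Sav82}). Connell and Wang \cite{CW20} conjectured that negativity of the Ricci curvature at one point is enough.

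Gromov's conjecture is known for locally symmetric spaces \cite{LS06,Bu07} and in dimension three \cite{CW20}. In dimension four it follows from two results. Connell, Ruan and Wang \cite{CRW23} proved that $\chi(M)=0$ forces the Ricci tensor to degenerate somewhere, and Kim and Wan \cite{KW25} proved that $\chi(M)\neq0$ forces $\|M\|>0$. Kim, Lai and Wan \cite{KLW26} have since completed the four-dimensional picture. This route is closed in dimension five, where $\chi$ always vanishes, and in dimension six it misses the products of hyperbolic $3$-manifolds. In these two dimensions the one-point curvature criterion of \cite{CW20} requires all sectional curvatures at the point to be negative.

In this paper we prove a one-point criterion in dimensions up to six which allows many flat planes. We write $K(u,v)$ for the sectional curvature of the plane spanned by $u,v$, multiplied by $|u\wedge v|^2$. All metrics are smooth.

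\begin{main}\label{thm:main}
Let $(M,g)$ be a closed, connected, oriented, nonpositively curved manifold of dimension $2\leq n\leq6$ with $\|M\|=0$. Then at every $p\in M$ one of the following holds.
\begin{enumerate}
\item[(a).] $\Ric$ is degenerate at $p$;
\item[(b).] There are subspaces $E\subset F\subset T_pM$, with $(\dim E,\codim F)$ equal to $(2,1)$ or $(3,2)$, such that $K(u,v)=0$ for all $u\in E$ and $v\in F$.
\end{enumerate}
\end{main}

Theorem \ref{thm:main} comes from an inequality. The sectional curvatures of an orthonormal basis form an $n\times n$ matrix, and we take its permanent:
\[
\Pi(p):=\min_{e_1,\dots,e_n}\ \sum_{\pi\in S_n}\ \prod_{i=1}^n|K(e_i,e_{\pi(i)})|.
\]
The minimum is over all orthonormal bases of $T_pM$, so $\Pi$ is a continuous function on $M$.

\begin{main}\label{thm:ineq}
There is a universal constant $c>0$ such that every closed, connected, oriented, nonpositively curved manifold of dimension $2\leq n\leq 6$ satisfies
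\[
\|M\|\geq c\int_M\Pi^{1/2}\,d\!\vol_g .
\]
\end{main}

\begin{maincor}\label{cor:main}
Let $(M,g)$ be as in Theorem \ref{thm:ineq}, and suppose that $\Ric$ is negative definite at a point $p$. Then $\|M\|>0$ in each of the following cases.
\begin{enumerate}
\item[(i).] The ratio of any two eigenvalues of $\Ric$ at $p$ is greater than $2/3$. In particular, this applies to Einstein metrics;
\item[(ii).] The metric is K\"ahler near $p$;
\item[(iii).] For every nonzero $u\in T_pM$, the quadratic form $K(u,\cdot)$ has rank at least $n/2$;
\item[(iv).] The curvature tensor at $p$ is an orthogonal direct sum of tensors, each of which is Einstein or negatively curved.
\end{enumerate}
\end{maincor}

For example, $\|M\|>0$ as soon as the curvature tensor at a single point is that of $\HH^2\times\HH^3$, $\HH^3\times\HH^3$ or $SL_3(\R)/SO(3)$.

\begin{proof}[Proof of Corollary \ref{cor:main} from Theorem \ref{thm:main}]
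Suppose that $\|M\|=0$, and let $E\subset F$ be as in (b). Then $\dim E+\dim F=n+1$. In an orthonormal basis adapted to $E\subset F$ we have
\begin{equation}\label{eq:trace}
\sum_{e_i\in E}|\Ric(e_i,e_i)|=\sum_{e_i\in E}\sum_{e_j\in F^\perp}|K(e_i,e_j)|\leq\sum_{e_j\in F^\perp}|\Ric(e_j,e_j)|.
\end{equation}
Since $\codim F/\dim E\leq2/3$, this excludes (i). For $u\in E$, the kernel of the semidefinite form $K(u,\cdot)$ contains $F$, and $\dim F>n/2$. This excludes (iii).

In case (ii) we have $JE\cap F\neq0$, so $K(x,Jx)=0$ for some $x\neq0$. Regard the curvature tensor as a quadratic form on bivectors. For every $y$ the bivector $y\wedge Jx-x\wedge Jy$ is anti-invariant under $J$, and so it lies in the kernel. The pairing of $x\wedge Jx$ with $y\wedge Jy$ is $K(x,y)+K(x,Jy)$. Hence for all real $t$,
\[
0\geq K(x+ty,Jx-tJy)=-2t^2\big(K(x,y)+K(x,Jy)\big)+t^4K(y,Jy).
\]
Thus $K(x,y)=0$ for all $y$, and $\Ric(x,x)=0$, a contradiction.

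In case (iv), $K$ vanishes between the projections of $E$ and $F$ to each summand. For some summand, the dimensions of the two projections add up to more than the dimension of the summand. Each summand has dimension at least two, so this summand is not negatively curved. By the first part of Lemma \ref{lem:perm} and \eqref{eq:trace}, it is not Einstein either.
\end{proof}

We do not settle Gromov's conjecture. Dimensions $n\geq7$ are not covered, and in dimensions five and six the metrics which satisfy (b) at every point remain. Both limitations are discussed in Section \ref{s5}.

\textbf{Plan of the proof:} Instead of straightening one simplex at a time, we deform a whole fundamental cycle. There are three steps.
\begin{enumerate}
\item[(1).] By a theorem of Gaifullin, it suffices to bound the degree of a map $f:N\to M$ linearly by $\vol(N)$, where $N$ has bounded curvature. Let $\lambda_i$ be the singular values of $df$, and let $K_{ij}$ be the sectional curvatures between the singular directions in $M$. Then $\Pi^{1/2}|\det df|$ is controlled by $\big(\sum\lambda_i\lambda_j|K_{ij}|\big)^{n/2}$. See Section \ref{s2};
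\item[(2).] The sum $\sum\lambda_i\lambda_j|K_{ij}|$ is the curvature term in a Bochner formula for the functional $\int\sum\lambda_i$. In contrast with the formula of Eells and Sampson \cite{ES64}, the curvature of $N$ enters with a bounded coefficient, however large $df$ is. This is why long flat pieces of $f$ do no harm. We find a smooth, strictly convex regularization of this functional for which the formula becomes a scalar differential inequality. See Section \ref{s3};
\item[(3).] We add a small convex potential and solve the resulting Euler--Lagrange system in each homotopy class. After rescaling $M$, the differential inequality bounds the degree. See Section \ref{s4}.
\end{enumerate}
Further consequences are given in Section \ref{s5}.

Several ingredients have precedents. Localization of the volume form near one point is taken from \cite{CW20}. Divergence-free orthonormal frames occur in Nester's gauge \cite{Ne89}, and a scale-invariant Bochner formula for circle-valued maps is due to Stern \cite{St22}. Our potential is the fidelity term of \cite{ROF92}. Log-determinant regularizations are used in \cite{Le20} for problems with a convexity constraint. The linear algebra of Section \ref{ss21} is that of matrix and operator scaling \cite{Gu04}.

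\section{Preliminaries}\label{s2}

\subsection{The permanent of the sectional curvatures}\label{ss21}
Consider a nonpositively curved curvature tensor on an $n$-dimensional Euclidean space. We call a pair of subspaces $(E,F)$ \emph{null} if $K(u,v)=0$ for all $u\in E$ and $v\in F$.

\begin{lemma}\label{lem:perm}
If there is a null pair of total dimension greater than $n$, then there is a null pair with $E\subset F$ and $\dim E=\codim F+1$. This is the case at $p$ whenever $\Pi(p)=0$.
\end{lemma}
\begin{proof}
The form $K(u,\cdot)$ is semidefinite, so its zero set is a linear subspace. Hence if $(E,F)$ is null, so is $(E\cap F,E+F)$, which has the same total dimension. Shrinking the first member gives the first assertion.

If $\Pi(p)=0$, then by the Frobenius--K\"onig theorem the matrix $(K(e_i,e_j))$ of some orthonormal basis has a zero submatrix with $n+1$ rows and columns in total. By the same linearity, applied in each variable, the corresponding spans form a null pair.
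\end{proof}

In every orthonormal basis, some term of the permanent is at least $\Pi(p)/n!$. Applying the arithmetic-geometric mean inequality to the entries of that term gives, for all $\nu_1,\dots,\nu_n\geq0$,
\begin{equation}\label{eq:amgm}
\sum_{i,j}\nu_i\nu_j|K(e_i,e_j)|\geq n\Big(\frac{\Pi(p)}{n!}\Big)^{1/n}\Big(\prod_i\nu_i\Big)^{2/n}\geq\Big(\Pi(p)^{1/2}\prod_i\nu_i\Big)^{2/n}.
\end{equation}

\subsection{Realization of cycles by manifolds}
Gaifullin showed that the finite covers of one fixed manifold realize a multiple of every homology class, and that the resulting seminorm is equivalent to the $\ell^1$-seminorm. We use the following case.

\begin{theorem}[\cite{Ga13}]\label{thm:gai}
For each $n\geq2$ there are a closed oriented smooth $n$-manifold $N_0$ and a constant $c_n$ with the following property. For every closed, connected, oriented smooth $n$-manifold $M$ and every $\epsilon>0$, there are a possibly disconnected $m$-sheeted cover $N\to N_0$ and a map $N\to M$ of degree $d>0$ such that $m\leq c_nd\,(\|M\|+\epsilon)$.
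\end{theorem}

\subsection{Curvature computation for the graph of a map}\label{ss23}
\begin{notation}
Let $f:N\to M$ be a smooth map between Riemannian $n$-manifolds. Put
\[
h=g_N+f^*g_M,\qquad G=(I+df^Tdf)^{1/2}.
\]
At a point of $N$ choose orthonormal bases $e_i$ of $TN$ and $U_i$ of $f^*TM$ with $df(e_i)=\lambda_iU_i$ and $\lambda_i\geq0$. The eigenvalues of $G$ are $\mu_i=\sqrt{1+\lambda_i^2}$, and we set $z_i=\lambda_i/\mu_i$. We write
\[
H_{ijk}=\langle\nabla df(e_i,e_j),U_k\rangle,\qquad T_{ijk}=z_kH_{ijk},\qquad G_{ijk}=\langle(\nabla_{e_i}G)e_j,e_k\rangle .
\]
We denote by $K^N_{ij}$ and $K^h_{ij}$ the sectional curvatures of $e_i\wedge e_j$ for $g_N$ and $h$, and by $K^M_{ij}$ that of $U_i\wedge U_j$. They are set equal to zero if $i=j$.
\end{notation}
Only smooth tensors are differentiated below. The bases $e_i,U_i$ serve to evaluate them at the chosen point.

The connection $D=G\circ\nabla^h\circ G^{-1}$ on $TN$ preserves $g_N$. Write $D=\nabla+\Gamma$ and $\Gamma_{ijk}=\langle\Gamma_{e_i}e_j,e_k\rangle=-\Gamma_{ikj}$. The $e_k$-component of $(\nabla^h-\nabla)_{e_i}e_j$ is $T_{ijk}/\mu_k$. Differentiating $G^2=I+df^Tdf$ gives $(\mu_j+\mu_k)G_{ijk}=\mu_kT_{ijk}+\mu_jT_{ikj}$. Therefore
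\begin{equation}\label{eq:Gamma}
\Gamma_{ijk}=\frac{T_{ijk}-G_{ijk}}{\mu_j}=\frac{T_{ijk}-T_{ikj}}{\mu_j+\mu_k}.
\end{equation}
As $T_{ijk}=T_{jik}$, it follows that
\begin{equation}\label{eq:codazzi}
G_{kji}-G_{jki}=\mu_k\Gamma_{jki}-\mu_j\Gamma_{kji},\qquad
G_{iik}=G_{kii}+\mu_k\Gamma_{iik},\qquad
T_{iik}=G_{iik}+\mu_i\Gamma_{iik}.
\end{equation}
Put
\[
\Omega_{ij}=\mu_i\mu_jK^h_{ij}-K^N_{ij},\qquad q_{ijk}=\Gamma_{ijk}\Gamma_{jik}-\Gamma_{iik}\Gamma_{jjk}.
\]
The curvature of $D$ is that of $h$ conjugated by $G$. Comparing it with the curvature of $\nabla+\Gamma$ on the plane $e_i\wedge e_j$, we get
\begin{equation}\label{eq:curvD}
(\nabla_{e_j}\Gamma)_{iij}+(\nabla_{e_i}\Gamma)_{jji}=\Omega_{ij}-\sum_kq_{ijk}.
\end{equation}
Finally, $h$ is the metric of the graph of $f$ in $N\times M$. The unit normals of the graph are $(U_k-\lambda_ke_k)/\mu_k$, and its second fundamental form has components $H_{ijk}/\mu_k$. The Gauss equation reads
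\begin{equation}\label{eq:gauss}
\Omega_{ij}=\frac{\lambda_i^2\lambda_j^2}{\mu_i\mu_j}K^M_{ij}-\Big(1-\frac1{\mu_i\mu_j}\Big)K^N_{ij}+\sum_k\frac{H_{iik}H_{jjk}-H_{ijk}^2}{\mu_i\mu_j\mu_k^2}.
\end{equation}

\section{A Bochner inequality for the regularized Jacobian}\label{s3}

Fix $b=10^4$ and $\beta=b^2-1$. For a map $f$ as in Section \ref{ss23}, define
\[
B=(G+b)^{-1},\qquad P=df\circ B,\qquad Z=df\circ G^{-1},\qquad A=(b+G^{-1})B,\qquad\psi=\log\det(G+b).
\]
We write $B_i=(\mu_i+b)^{-1}$ and $|V|_A^2=\langle AV,V\rangle$. The divergence $\dv P=\sum_i(\nabla_{e_i}P)e_i$ is a section of $f^*TM$, and so is $\dv Z$. We also put
\[
\omega_{ij}=1-\beta B_iB_j,\qquad\eta_{ijk}=1+\beta B_iB_jB_k(\mu_k-b),\qquad
S=-\sum_{i,j}\omega_{ij}\frac{\lambda_i^2\lambda_j^2}{\mu_i\mu_j}K^M_{ij}.
\]
Since $\mu_i\geq1$, we have
\begin{equation}\label{eq:lower}
\eta_{ijk}\geq\omega_{ij}\geq\frac2{b+1}\geq\frac1b .
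\end{equation}
In particular $S\geq0$ if $M$ is nonpositively curved.

\begin{proposition}\label{prop:bochner}
Suppose that $n\leq6$ and that the sectional curvatures of $N$ lie in $[-1,1]$. There are universal constants $c,C>0$ such that every smooth map $f:N\to M$ satisfies
\[
\dv\big(A\nabla\psi-Z^T\dv P\big)\geq\frac S2+c\Big(|\dv Z|^2+\frac{|\nabla df|^2}{(\tr G)^4}\Big)-C\big(1+|\dv P|^2+|\nabla\psi|_A^2\big).
\]
\end{proposition}

\begin{proof}
For a fixed index $k$ we use the abbreviations
\begin{gather*}
\gamma_i=\Gamma_{iik},\qquad t=\sum_i\gamma_i,\qquad\sigma=\sum_iB_i\gamma_i,\qquad
y_i=\frac{H_{iik}}{\mu_i\mu_k},\qquad y=\sum_iy_i,\qquad\zeta=\sum_iB_iy_i,\\
\varphi=B_k\,d\psi(e_k),\qquad\mathsf E=\langle\dv P,U_k\rangle .
\end{gather*}
Note that $\gamma_k=0$. In sums over $k$ we write $\sigma^{(k)}$ and $\varphi^{(k)}$. The proof has four steps.

\textbf{Step 1: The vector field is a contraction of $\Gamma$.}
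We have $\nabla B=-B(\nabla G)B$ and $d\psi(e_k)=\sum_iB_iG_{kii}$. By \eqref{eq:codazzi},
\begin{equation}\label{eq:E}
\mathsf E=\sum_iB_iH_{iik}-\lambda_kB_k\sum_iB_iG_{iik}=\sum_iB_iH_{iik}-\lambda_k\varphi-\lambda_k\mu_kB_k\sigma .
\end{equation}
Dividing by $\mu_k$ and using $\mu_iB_i=1-bB_i$ gives
\begin{equation}\label{eq:rel1}
y=b\zeta+\lambda_kB_k\sigma+\mathsf E/\mu_k+z_k\varphi .
\end{equation}
By \eqref{eq:codazzi} again, $\sum_iB_iT_{iik}=(\mu_k+b)\varphi+t+(\mu_k-b)\sigma$. Multiplying \eqref{eq:E} by $z_k$ and using $\lambda_k^2=\mu_k^2-1$ therefore gives
\begin{equation}\label{eq:rel2}
t-\beta B_k\sigma=z_k\mathsf E-(b+\mu_k^{-1})\varphi .
\end{equation}
In the same way,
\begin{equation}\label{eq:divZ}
\langle\dv Z,U_k\rangle=\sum_i\frac{H_{iik}-z_kG_{iik}}{\mu_i}=\frac y{\mu_k}+z_kt .
\end{equation}
Define the vector fields $\tau=\sum_i\Gamma_{e_i}e_i$ and $\tau_B=B\sum_i\Gamma_{e_i}Be_i$. Then \eqref{eq:rel2} says that
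\begin{equation}\label{eq:field}
A\nabla\psi-Z^T\dv P=-\tau+\beta\tau_B .
\end{equation}

\textbf{Step 2: Its divergence contains no third derivatives of $f$.}
By \eqref{eq:curvD},
\[
2\dv\tau=\sum_{i,j}\Omega_{ij}-\sum_{i,j,k}q_{ijk},\qquad
2\dv\tau_B=\sum_{i,j}B_iB_j\Omega_{ij}-\sum_{i,j,k}B_iB_jq_{ijk}-2\Xi .
\]
Here the derivatives of the two factors $B$ contribute
\[
\Xi=\sum_{i,j,k}B_iB_jB_k\big(G_{jjk}\Gamma_{iik}+G_{kji}\Gamma_{ijk}\big).
\]
In the first term substitute $G_{jjk}=G_{kjj}+\mu_k\Gamma_{jjk}$. In the second term antisymmetrize in $j,k$ and use \eqref{eq:codazzi}; it becomes $-\sum B_iB_jB_k\mu_k\Gamma_{jik}\Gamma_{ijk}$. Thus
\[
\Xi=\sum_k\varphi^{(k)}\sigma^{(k)}-\sum_{i,j,k}B_iB_jB_k\mu_kq_{ijk}.
\]
Now use $1-2\mu_kB_k=(b-\mu_k)B_k$, together with \eqref{eq:gauss} and \eqref{eq:field}. We obtain
\begin{equation}\label{eq:identity}
2\dv\big(A\nabla\psi-Z^T\dv P\big)=S+\sum_{i,j}\omega_{ij}\Big(1-\frac1{\mu_i\mu_j}\Big)K^N_{ij}+\cQ,
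\end{equation}
where
\[
\cQ=\sum_{i,j,k}\eta_{ijk}q_{ijk}+\sum_{i,j,k}\omega_{ij}\frac{H_{ijk}^2-H_{iik}H_{jjk}}{\mu_i\mu_j\mu_k^2}-2\beta\sum_k\varphi^{(k)}\sigma^{(k)} .
\]
The middle term on the right of \eqref{eq:identity} has absolute value at most $n^2$. We regroup $\cQ$ as
\begin{equation}\label{eq:split}
\cQ=\sum_{i,j,k\ \mathrm{distinct}}\eta_{ijk}\Gamma_{ijk}\Gamma_{jik}+\sum_{i\neq j}\sum_k\frac{\omega_{ij}H_{ijk}^2}{\mu_i\mu_j\mu_k^2}+\sum_k\cQ_k,
\end{equation}
where, for fixed $k$,
\[
\cQ_k=W-t^2-\beta B_k(\mu_k-b)\sigma^2-y^2+\beta\zeta^2-2\beta\varphi\sigma,\qquad
W=\sum_i\big(\eta_{iik}\gamma_i^2+\omega_{ii}y_i^2\big).
\]

\textbf{Step 3: The first sum in \eqref{eq:split} is nonnegative.}
It suffices to treat the six orderings of $\{1,2,3\}$. For $(i,j,k)$ a cyclic ordering, put
\[
\alpha_i=(\mu_j+\mu_k)\Gamma_{ijk},\qquad s_i=(1-b\Theta)\mu_i+\Theta\mu_j\mu_k,\qquad\text{where }\Theta=\beta B_1B_2B_3 .
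\]
By \eqref{eq:Gamma} we have $\alpha_1+\alpha_2+\alpha_3=0$. Since $b\Theta<1$, each $s_i$ is positive. Moreover $\eta_{ijk}(\mu_i+\mu_j)=s_i+s_j$. Hence the sum of the six terms, multiplied by $(\mu_1+\mu_2)(\mu_2+\mu_3)(\mu_3+\mu_1)$, equals
\[
-2\sum_{i<j}(s_i+s_j)\alpha_i\alpha_j=2\sum_is_i\alpha_i^2\geq0 .
\]

\textbf{Step 4: $\cQ_k\geq W/20-C(\mathsf E^2+\varphi^2)$.}
Put $\epsilon=|\mathsf E|+|\varphi|$. All implied constants in this step are universal. By \eqref{eq:lower}, $\sigma$ and $\zeta$ are $O(\sqrt W)$. Substitute \eqref{eq:rel1} and \eqref{eq:rel2} into $\cQ_k$. Since $\beta^2+\beta(\mu_k^2-b^2)+\lambda_k^2=b^2\lambda_k^2$ and $\beta-b^2=-1$, the result is
\begin{equation}\label{eq:square}
\cQ_k=W-(\zeta+b\lambda_kB_k\sigma)^2+O(\epsilon\sqrt W+\epsilon^2).
\end{equation}
We have $B_i^2/\omega_{ii}=(\mu_i^2+2b\mu_i+1)^{-1}\leq1/(2b)$. So the Cauchy--Schwarz inequality gives
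\begin{equation}\label{eq:zeta}
|\zeta|\leq\sqrt{3W/b}.
\end{equation}

To estimate $\sigma$, put $x_i=bB_i\in(0,1)$ and $a=\mu_kB_k=1-x_k\in(0,1)$. Then
\[
|b\lambda_kB_k\sigma|\leq\Big|a\sum_ix_i\gamma_i\Big|,\qquad\eta_{iik}=1+(1-b^{-2})(2a-1)x_i^2,
\]
and \eqref{eq:rel2} gives
\begin{equation}\label{eq:constraint}
\Big|\sum_i\big(1-(1-a)x_i\big)\gamma_i\Big|\leq b^{-2}\sum_i|\gamma_i|+O(\epsilon).
\end{equation}
Let $\vartheta=\sqrt2-1$ and $\ell(x)=ax-\vartheta\big(1-(1-a)x\big)$. We claim that
\[
\ell(x)^2\leq\vartheta^2\big(1+(2a-1)x^2\big)\qquad\text{for }0\leq x\leq1 .
\]
Indeed, the slope of $\ell$ is at least $\vartheta$, so the left side minus the right side is convex in $x$. It vanishes at $x=0$, and at $x=1$ it equals $2\vartheta^2(a^2-a)\leq0$. By the claim and \eqref{eq:lower}, $\ell(x_i)^2\leq\vartheta^2(1+b^{-1})\eta_{iik}$.

Since $\gamma_k=0$ and $n\leq6$, at most five of the $\gamma_i$ are nonzero. Hence $\sum_i|\gamma_i|\leq\sqrt{5bW}$, and \eqref{eq:constraint} yields
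\[
|b\lambda_kB_k\sigma|\leq\Big|\sum_i\ell(x_i)\gamma_i\Big|+b^{-2}\sum_i|\gamma_i|+O(\epsilon)\leq\Big(\vartheta\sqrt{5(1+b^{-1})}+\sqrt{5b^{-3}}\Big)\sqrt W+O(\epsilon).
\]
As $\sqrt5\,\vartheta<0.927$ and $b=10^4$, this and \eqref{eq:zeta} give $|\zeta+b\lambda_kB_k\sigma|\leq0.95\sqrt W+O(\epsilon)$. The assertion of Step 4 now follows from \eqref{eq:square}.

To conclude, observe that $W$ controls $\langle\dv Z,U_k\rangle^2$ by \eqref{eq:divZ}, and that it controls $H_{iik}^2/(\tr G)^4$. The second sum in \eqref{eq:split} controls $H_{ijk}^2/(\tr G)^4$ for $i\neq j$. Finally, $\sum_k(\varphi^{(k)})^2\leq|\nabla\psi|_A^2$, because $B^2\leq A$. The proposition follows from \eqref{eq:identity}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:ineq}}\label{s4}

In this section $N$ and $M$ are closed connected Riemannian manifolds of dimension $2\leq n\leq6$. The sectional curvatures of $N$ lie in $[-1,1]$, and those of $M$ are nonpositive.

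\subsection{The equation and its a priori estimates}
Fix a smooth map $f_0:N\to M$ and a lift $\tilde f_0:\widetilde N\to\widetilde M$. Every map $f$ below comes with a lift $\tilde f$ which is equivariant for the same homomorphism as $\tilde f_0$. In particular $f$ is homotopic to $f_0$. Then
\[
X=-\exp_{\tilde f}^{-1}\tilde f_0,\qquad r=|X|=d(\tilde f,\tilde f_0)
\]
descend to a section of $f^*TM$ and a function on $N$. For a constant $\kappa>0$ we study the equation
\begin{equation}\label{eq:EL}
\dv P=\kappa X .
\end{equation}
It is the Euler--Lagrange equation of
\[
\mathcal E(f)=\int_N\Big(\Phi(df)+\frac\kappa2r^2\Big),\qquad\Phi(df)=\tr G-b\log\det(G+b).
\]
Put $L=b+\sup\|df_0\|$, using the operator norm.

On a Hadamard manifold the Hessian of $\frac12d(\cdot,x)^2$ is at least the metric, and $\exp_x^{-1}$ is $1$-Lipschitz. Therefore
\[
\nabla X=\mathcal H\circ df-\mathcal J\circ df_0,\qquad\text{where }\mathcal H=\mathcal H^T\geq I,\quad\mathcal HX=X,\quad\|\mathcal J\|\leq1 .
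\]
Both $P$ and $Z$ send $e_i$ to $c_iU_i$, with $0\leq c_i\leq1$ and $c_i\lambda_i\geq\mu_i-b$. Hence
\begin{equation}\label{eq:potential}
\langle P,\nabla X\rangle\geq\tr G-nL,\qquad\langle Z,\nabla X\rangle\geq\tr G-nL .
\end{equation}

\begin{lemma}\label{lem:C0}
Every smooth solution of \eqref{eq:EL} satisfies $\sup r\leq C_N\big(L+\sqrt{L/\kappa}\big)$, where $C_N$ depends only on $N$.
\end{lemma}
\begin{proof}
Let $m=0$ or $m\geq1$. Since $\mathcal HX=X$ and $\langle Pe_i,X\rangle\langle df(e_i),X\rangle\geq0$, inequality \eqref{eq:potential} gives
\[
\langle P,\nabla(r^mX)\rangle\geq r^m\big(\tr G-(m+1)nL\big).
\]
Testing \eqref{eq:EL} against $r^mX$, we obtain
\begin{equation}\label{eq:moser}
\int_Nr^m\big(\tr G+\kappa r^2\big)\leq(m+1)nL\int_Nr^m .
\end{equation}
Put $r_0=L+\sqrt{L/\kappa}$ and $w=\max(1,r/r_0)$. The case $m=0$ gives $\int w^2\leq(n+1)\vol(N)$. Since $|\nabla r|\leq\tr G+L$, the case $m=\alpha-1$ gives
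\[
\int_N|\nabla w^\alpha|\leq n\alpha(\alpha+1)\int_Nw^\alpha\qquad(\alpha\geq2).
\]
By the Sobolev inequality on $N$, $\|w\|_{\alpha n/(n-1)}\leq(C'\alpha^2)^{1/\alpha}\|w\|_\alpha$, with $C'$ depending only on $N$. Iterating from $\alpha=2$ bounds $\sup w$.
\end{proof}

\begin{lemma}\label{lem:sub}
There are universal constants $c,C_0>0$ such that every smooth solution of \eqref{eq:EL} satisfies
\begin{equation}\label{eq:sub}
\dv(A\nabla\psi)+C_0|\nabla\psi|_A^2\geq\frac S2+\kappa\tr G+c\,\frac{|\nabla df|^2}{(\tr G)^4}-\Lambda,
\end{equation}
where $\Lambda=C_0(1+\kappa L+\kappa^2\sup r^2)$. Consequently
\begin{equation}\label{eq:C1}
e^\psi\leq(\Lambda/\kappa+b)^n\quad\text{on }N .
\end{equation}
\end{lemma}
\begin{proof}
We have $|\dv P|=\kappa r$, and by \eqref{eq:potential},
\[
\dv(Z^T\dv P)=\kappa\langle Z,\nabla X\rangle+\kappa\langle\dv Z,X\rangle\geq\kappa\tr G-n\kappa L-\kappa r|\dv Z| .
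\]
Insert this into Proposition \ref{prop:bochner} and absorb $|\dv Z|$. This gives \eqref{eq:sub}. At a maximum point of $\psi$ the left side of \eqref{eq:sub} is nonpositive. So $\tr G\leq\Lambda/\kappa$ at that point, which gives \eqref{eq:C1}.
\end{proof}

\subsection{Existence of smooth solutions}
\begin{proposition}\label{prop:exist}
For every $f_0$ and every $\kappa>0$, equation \eqref{eq:EL} has a smooth solution.
\end{proposition}
\begin{proof}
We use the continuity method. Let $P_0$ be the tensor $P$ of the map $f_0$, and put
\[
f_\theta=\exp_{f_0}\big(-\theta\kappa^{-1}\dv P_0\big),\qquad0\leq\theta\leq1 .
\]
Consider \eqref{eq:EL} with the reference map $f_0$ replaced by $f_\theta$. For $\theta=1$ it is solved by $f=f_0$. We show that the set of $\theta$ for which it has a smooth solution is open and closed.

\emph{Openness.} The function $\Phi$ is smooth. It has the form $\sum\phi(\lambda_i)$, where $\phi$ is even and $\phi'(\lambda)=\lambda/(b+\sqrt{1+\lambda^2})$ has positive derivative. The eigenvalues of $D^2\Phi$ are $\phi''(\lambda_i)$ and the difference quotients of $\phi'$ between $\lambda_i$ and $\pm\lambda_j$. So $D^2\Phi$ is positive definite. The second variation of $\mathcal E$ in a direction $V$ is
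\[
\int_N\Big(D^2\Phi(\nabla V,\nabla V)-\sum_i\lambda_i^2B_iK(U_i,V)+\kappa\langle\mathcal HV,V\rangle\Big)\geq\kappa\int_N|V|^2 .
\]
Thus the linearization at a solution is elliptic, self-adjoint and invertible, and the implicit function theorem applies.

\emph{Closedness.} In this paragraph constants may depend on $N,M,f_0,\kappa$, but not on $\theta$ or on the solution. Lemma \ref{lem:C0} and \eqref{eq:C1} bound $r$ and $|df|$. Hence the system and the tensor $A$ are uniformly elliptic. By Schauder theory it suffices to bound $df$ in a H\"older norm.

In local coordinates, $w=\partial_lf$ solves a system
\[
\partial_i\big(a^{ij}(x,f,\partial f)\,\partial_jw\big)=\partial_iF^i,
\]
with smooth, uniformly positive definite coefficients and bounded $F^i$. We use the $\epsilon$-regularity theorem of Morrey and Giusti--Miranda for such systems (see \cite{Gi83}). It provides $\epsilon_0,\rho_0>0$ such that if $\rho\leq\rho_0$ and
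\begin{equation}\label{eq:small}
\rho^{2-n}\int_{B(x,\rho)}|\nabla df|^2\leq\epsilon_0,
\end{equation}
then a H\"older norm of $df$ on $B(x,\rho/2)$ is bounded in terms of $\rho$. We must therefore find, at every $x$, a radius which is bounded below and satisfies \eqref{eq:small}.

By \eqref{eq:sub}, the bounded function $u=e^{C_0\psi}$ satisfies $\dv(A\nabla u)\geq c'|\nabla df|^2-C'$. Let $m(\rho)=\sup_{B(x,\rho)}u$. For small $\rho$, the Dirichlet Green function of $\dv(A\nabla\,\cdot\,)$ on $B(x,4\rho)$ has integral $O(\rho^2)$, and on $B(x,\rho)\times B(x,\rho)$ it is at least a constant times $\rho^{2-n}$ \cite{LSW63}. The representation formula for $u$ then gives
\[
\rho^{2-n}\int_{B(x,\rho)}|\nabla df|^2\leq C''\big(m(4\rho)-m(\rho)+\rho^2\big).
\]
The sum of the right sides over $\rho=4^{-j}\rho_0$, $j\geq1$, is uniformly bounded. So \eqref{eq:small} holds for some uniformly bounded $j$, as required.
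\end{proof}

\subsection{The degree estimate}
\begin{proposition}\label{prop:degree}
Suppose that $N$ and $M$ are oriented. There is a universal constant $C$ such that every map $f_0:N\to M$ satisfies
\[
|\deg f_0|\int_M\Pi^{1/2}\,d\!\vol_g\leq C\vol(N).
\]
\end{proposition}
\begin{proof}
We may assume that $f_0$ is smooth. Let $L_0$ be its Lipschitz constant for the given metric $g$ of $M$. For $0<\delta\leq1$ we apply Proposition \ref{prop:exist} to the target $(M,\delta^{-2}g)$, with $\kappa=\epsilon\delta$. Then $\kappa L\leq\epsilon(b+L_0)$. The constant in Lemma \ref{lem:C0} does not depend on the target. So we can fix $\epsilon>0$, independently of $\delta$, such that $\kappa L\leq1$ and $\kappa\sup r\leq1$. Then $\Lambda\leq3C_0$.

Let $f$ be the solution. The quantities $\lambda_i,\mu_i,G,\psi,S$ refer to $\delta^{-2}g$, whereas $\Pi$ refers to $g$. Put
\[
\nu_i=\delta(\mu_i+b),\qquad v=\prod_i\nu_i=\delta^ne^\psi .
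\]
The Jacobian of $f$ with respect to $g$ has absolute value $\prod_i\delta\lambda_i\leq v$. By \eqref{eq:C1},
\[
v\leq V:=(3C_0/\epsilon+b)^n,
\]
and $V$ does not depend on $\delta$. Fix a smooth positive function $\varrho$ on $M$ with
\[
\Pi^{1/2}\leq\varrho\leq\Pi^{1/2}+V^{-1}.
\]
Set $\chi=\log\varrho\circ f$ and $w=(\varrho\circ f)\,v$. Below, $C_1$ denotes a constant which may depend on $M$ and $\varrho$, but not on $\delta$.

Write $K^M_{ij}=-\delta^2k_{ij}$. Thus the numbers $-k_{ij}$ are the sectional curvatures of $g$ in a $g$-orthonormal basis. We have $\mu_i-1\leq\lambda_i^2/\mu_i\leq\mu_i$. Together with \eqref{eq:lower} and \eqref{eq:amgm}, this gives
\begin{equation}\label{eq:Sbound}
S\geq\frac1b\sum_{i,j}\nu_i\nu_jk_{ij}-C_1\delta^2\tr G\geq\frac1b(w-1)_+^{2/n}-C_1\delta^2\tr G .
\end{equation}
Here we used $(\Pi^{1/2}\circ f)\,v\geq w-1$. Since $U_i$ has $g$-length $\delta$, we also have
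\begin{equation}\label{eq:chibound}
|\nabla\chi|_A^2\leq(b+1)\,\delta^2\sup|d\log\varrho|_g^2\,\sum_iB_i\lambda_i^2\leq C_1\delta^2\tr G .
\end{equation}

Let $s=C_0+1$. Since $\nabla\log w=\nabla\psi+\nabla\chi$, integration by parts gives
\[
\int_Nw^s\big(\dv(A\nabla\psi)+C_0|\nabla\psi|_A^2\big)=\int_Nw^s\big(-|\nabla\psi|_A^2-s\langle A\nabla\psi,\nabla\chi\rangle\big)\leq\frac{s^2}4\int_Nw^s|\nabla\chi|_A^2 .
\]
Combine this with \eqref{eq:sub}, \eqref{eq:Sbound} and \eqref{eq:chibound}. For small $\delta$, the term $\kappa\tr G=\epsilon\delta\tr G$ absorbs both multiples of $\delta^2\tr G$. We are left with
\[
\int_Nw^s\Big(\frac1{2b}(w-1)_+^{2/n}-3C_0\Big)\leq0 .
\]
The integrand is at least $w-C$ for a universal constant $C$. Hence
\[
|\deg f_0|\int_M\Pi^{1/2}\,d\!\vol_g\leq\Big|\int_Nf^*(\varrho\,d\!\vol_g)\Big|\leq\int_Nw\leq C\vol(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
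Give the manifold $N_0$ of Theorem \ref{thm:gai} a metric with sectional curvatures in $[-1,1]$, and lift it to the cover $N$. Applying Proposition \ref{prop:degree} to each component of $N$, we get
\[
d\int_M\Pi^{1/2}\,d\!\vol_g\leq Cm\vol(N_0)\leq Cc_n\vol(N_0)\,d\,(\|M\|+\epsilon).
\]
Divide by $d$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\|M\|=0$, the continuous function $\Pi$ vanishes identically by Theorem \ref{thm:ineq}. At each point, Lemma \ref{lem:perm} gives a null pair $E\subset F$ with $\dim E=q+1$, where $q=\codim F$. The inclusion forces $2q+1\leq n$, so $q\leq2$. If $q=0$, then $\Ric$ vanishes on $E$ and (a) holds. Otherwise (b) holds.
\end{proof}

\section{Simplicial volume and Ricci curvature}\label{s5}

Gromov \cite{Gro82} proved that $\|N\|\leq C_n\vol(N)$ for every closed oriented $n$-manifold with $\Ric\geq-g_N$. For nonpositively curved Einstein metrics, Theorem \ref{thm:ineq} reverses this inequality with a constant that does not depend on the metric.

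\begin{corollary}\label{cor:einstein}
There is a universal constant $C$ with the following property. Let $(M,g)$ be a closed, connected, oriented, nonpositively curved manifold of dimension $n\leq6$ with $\Ric=-g$. Then
\[
C^{-1}\vol(M)\leq\|M\|\leq C\vol(M).
\]
Moreover, $|\deg f|\vol(M)\leq C^2\vol(N)$ for every map $f:N\to M$ from a closed oriented $n$-manifold with $\Ric\geq-g_N$.
\end{corollary}
\begin{proof}
In every orthonormal basis the matrix $(|K(e_i,e_j)|)$ is doubly stochastic. By Birkhoff's theorem and compactness, the permanent has a positive minimum on such matrices. So $\Pi$ is bounded below by a universal constant, and Theorem \ref{thm:ineq} gives the first inequality. The others follow from Gromov's inequality and $|\deg f|\,\|M\|\leq\|N\|$.
\end{proof}

In these dimensions, the last assertion extends the degree theorem for locally symmetric targets \cite{CF03,LS06} to all nonflat, nonpositively curved Einstein targets. By \cite{Gro82}, the manifolds in Corollary \ref{cor:main} also have positive minimal volume and positive minimal volume entropy.

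\begin{remark}
Theorem \ref{thm:main} reduces the conjectures of Gromov and of Connell--Wang in dimensions five and six to one situation: alternative (b) holds at every point where $\Ric$ is negative definite. In dimension four, (b) says that the sectional curvature vanishes on a hyperplane. This is the configuration analyzed in \cite{CRW23,KLW26}, where the Euler characteristic supplies further information. We do not know how to treat (b) in dimensions five and six.
\end{remark}

\begin{remark}
The hypothesis $n\leq6$ is needed only for the inequality $(n-1)(\sqrt2-1)^2<1$ in Step 4 of Proposition \ref{prop:bochner}. The identity \eqref{eq:identity} holds in every dimension. For large $n$, however, $\cQ_k$ can be negative even when $\mathsf E=\varphi=0$. This happens where several singular values of $df$ are very large and several are very small. We do not know whether Theorem \ref{thm:ineq} holds in all dimensions.
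\end{remark}

\begin{thebibliography}{KLW26}

\bibitem[Bu07]{Bu07} M. Bucher-Karlsson, \emph{Simplicial volume of locally symmetric spaces covered by $SL_3\R/SO(3)$}, Geom. Dedicata \textbf{125} (2007).

\bibitem[CF03]{CF03} C. Connell and B. Farb, \emph{The degree theorem in higher rank}, J. Differential Geom. \textbf{65} (2003).

\bibitem[CRW23]{CRW23} C. Connell, Y. Ruan and S. Wang, \emph{Nonpositively curved $4$-manifolds with zero Euler characteristic}, arXiv:2309.15766.

\bibitem[CW20]{CW20} C. Connell and S. Wang, \emph{Some remarks on the simplicial volume of nonpositively curved manifolds}, Math. Ann. \textbf{377} (2020).

\bibitem[ES64]{ES64} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964).

\bibitem[Ga13]{Ga13} A. A. Gaifullin, \emph{Universal realisators for homology classes}, Geom. Topol. \textbf{17} (2013).

\bibitem[Gi83]{Gi83} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Ann. of Math. Studies \textbf{105}, Princeton University Press, 1983.

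\bibitem[Gro82]{Gro82} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982).

\bibitem[Gu04]{Gu04} L. Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004).

\bibitem[IY82]{IY82} H. Inoue and K. Yano, \emph{The Gromov invariant of negatively curved manifolds}, Topology \textbf{21} (1982).

\bibitem[KLW26]{KLW26} I. Kim, X. Lai and X. Wan, \emph{Vanishing of simplicial volume for closed nonpositively curved four-manifolds with zero Euler characteristic}, arXiv:2612.26732.

\bibitem[KW25]{KW25} I. Kim and X. Wan, \emph{Positivity of simplicial volume for closed nonpositively curved four-manifolds with nonzero Euler characteristic}, arXiv:2506.09524.

\bibitem[LS06]{LS06} J.-F. Lafont and B. Schmidt, \emph{Simplicial volume of closed locally symmetric spaces of non-compact type}, Acta Math. \textbf{197} (2006).

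\bibitem[Le20]{Le20} N. Q. Le, \emph{Singular Abreu equations and minimizers of convex functionals with a convexity constraint}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem[LSW63]{LSW63} W. Littman, G. Stampacchia and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963).

\bibitem[Ne89]{Ne89} J. M. Nester, \emph{A gauge condition for orthonormal three-frames}, J. Math. Phys. \textbf{30} (1989).

\bibitem[ROF92]{ROF92} L. Rudin, S. Osher and E. Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Phys. D \textbf{60} (1992).

\bibitem[Sav82]{Sav82} R. P. Savage, Jr., \emph{The space of positive definite matrices and Gromov's invariant}, Trans. Amer. Math. Soc. \textbf{274} (1982).

\bibitem[St22]{St22} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022).

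\end{thebibliography}

\end{document}
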